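\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[A short proof of Takeyama's formula]
{A short proof of Takeyama's formula for the multi-species $q$-Boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeyama showed that the eigenfunctions of the multi-species $q$-Boson system, which are built from the Hecke algebra, are vacuum matrix elements of $q$-deformed bosonic operators. We give a short proof of this theorem, for arbitrary colors and positions of the particles. A creation operator at the rightmost site is moved to the dual vacuum by a two-term commutation relation. The resulting terms differ by quantum minors, and these are annihilated by the symmetrizer which defines the eigenfunctions.
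\end{abstract}

\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
17B80, 81R12, 60K35.}
\medskip

\section{Introduction}

We give a new proof of the main theorem of Takeyama's paper \cite{T2}, which identifies two constructions of the eigenfunctions of the multi-species $q$-Boson system.

This system, introduced in \cite{T1}, is a colored version of the zero-range process of Sasamoto and Wadati \cite{SW}. The first construction of its eigenfunctions is a sum $h_{\vec z}^{\vec\mu}$ of plane waves whose amplitudes come from a representation of the Hecke algebra. The second is the function $\psi_{\vec z}^{\vec\mu}$ whose components are, up to normalization, the matrix elements
\begin{align*}
\langle C_{\mu_1}(z_1)\cdots C_{\mu_k}(z_k)\,
\beta^*_{\nu_1,x_1}\cdots\beta^*_{\nu_k,x_k}\rangle .
\end{align*}
Here $\beta^*_{a,x}$ creates a particle of color $a$ at the site $x$, and $C_a(z)$ is an entry of the monodromy matrix made from the $L$-operator of Garbali, de Gier and Wheeler \cite{GGW}. The theorem \cite[Theorem 5.4]{T2} says that $h_{\vec z}^{\vec\mu}=\psi_{\vec z}^{\vec\mu}$.

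The original proof sorts the colors $\vec\mu$ and removes the leftmost particle. This gives a recurrence relation with nested sums over chains of colors and spectral parameters. It is established separately for $h$ and for $\psi$, through nine auxiliary statements.

Other methods are known for formulas of this kind. For one species, see Borodin \cite{Bor}, Borodin and Petrov \cite{BP}, and, in the Hall--Littlewood case, the $F$-basis computation of Wheeler and Zinn-Justin \cite{WZ}. For several species the closest work is that of Borodin and Wheeler \cite{BW1}, on a higher spin model which degenerates to the present one. For pairwise distinct colors they evaluate a factorized partition function, derive a Demazure--Lusztig recursion, and obtain an expansion over the symmetric group whose coefficients are domain wall partition functions. Repeated colors are then reached by merging colors \cite{BW2}. See also Bump and Naprienko \cite{BN}.

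Our proof runs as follows. The function $h$ is the image of a single plane wave under a symmetrizer $\Sym$, and $\psi$ is an eigenvector of $\Sym$. We remove the \emph{rightmost} particle, which produces one term for each operator $C_{\mu_i}(z_i)$. The first term contains a plane wave factor. The others never have to be computed, because all the terms have the same image under $\Sym$. Repeating this step $k$ times proves the theorem.

The argument needs no explicit recurrence, no induction on colors, no change to the $F$-basis and no merging of colors. Repeated colors and coinciding positions are not special cases. Apart from the definitions, the only result quoted in the proof is the Yang--Baxter equation for one $L$-operator, which is also the starting point of \cite{T2}.

Several ingredients are not new. Moving one creation operator at a time to the dual vacuum is the strategy of \cite{T2}. Weighted symmetrization is familiar from Hall--Littlewood polynomials \cite{M} and nested Bethe vectors \cite{TV}, and symmetrizers twisted by $R$-matrices occur in shuffle algebras \cite{N}. The antisymmetry of quantum minors is a standard consequence of the Yang--Baxter equation. Our contribution is to combine these facts with the relation \eqref{eq:C-beta} below.

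Section \ref{sec:eigen} defines $h$ and the symmetrizer. Section \ref{sec:boson} gives the relations that we need among the bosonic operators. The theorem is stated and proved in Section \ref{sec:main}.

We fix $0<q<1$ and positive integers $r$ and $k$, and write
\begin{align*}
t=q^2,\qquad [n]=1+t+\cdots+t^{n-1},\qquad [k]!=[1][2]\cdots[k].
\end{align*}
Identities involving $\vec z=(z_1,\ldots,z_k)$ are identities of rational functions. The group $\mathfrak S_k$ acts by $\tau\vec z=(z_{\tau^{-1}(1)},\ldots,z_{\tau^{-1}(k)})$, and $\sigma_i$ is the transposition $(i,i+1)$.

\section{The eigenfunctions and the symmetrizer}\label{sec:eigen}

\subsection{The eigenfunctions}

Let $U$ have the basis $u_1,\ldots,u_r$. For $\vec\mu\in\{1,\ldots,r\}^k$ put
\begin{align*}
u_{\vec\mu}=u_{\mu_1}\otimes\cdots\otimes u_{\mu_k},\qquad
e_{\vec\mu}=q^{\inv(\vec\mu)}u_{\vec\mu},
\end{align*}
where $\inv(\vec\mu)$ counts the pairs $i<j$ with $\mu_i>\mu_j$. We denote by $e^*_{\vec\mu}$ the basis dual to $e_{\vec\mu}$. The Hecke algebra acts on $U^{\otimes k}$ through the operators $R_i$ $(1\le i<k)$, which change only the $i$-th and $(i+1)$-th letters:
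\begin{align}\label{eq:R}
R_i\,e_{\ldots,a,b,\ldots}=
\begin{cases}
t\,e_{\ldots,b,a,\ldots} & (a>b),\\
e_{\ldots,a,a,\ldots} & (a=b),\\
(1-t)\,e_{\ldots,a,b,\ldots}+e_{\ldots,b,a,\ldots} & (a<b).
\end{cases}
\end{align}
In the basis $u_{\vec\mu}$ both off-diagonal coefficients become $q$, which is how $R_i$ is written in \cite{T2}. Put
\begin{gather*}
f(z,w)=\frac{z-tw}{z-w},\qquad g(z,w)=-\frac{(1-t)z}{z-w},\qquad
Y_i(z,w)=\frac{R_i+g(z,w)}{f(z,w)},\\
\Delta(\vec z)=\prod_{1\le i<j\le k}f(z_i,z_j),\qquad p(z)=\frac{z}{1+z}.
\end{gather*}
Note that
\begin{align}\label{eq:fg}
g(z,w)+1=f(w,z),\qquad g(z,w)-t=-f(z,w).
\end{align}
As in \cite{T1,T2}, the operators $\phi(\tau;\vec z)$ $(\tau\in\mathfrak S_k)$ on $U^{\otimes k}$ are defined by
\begin{align}\label{eq:phi}
\phi(1;\vec z)=1,\qquad
\phi(\sigma_i\tau;\vec z)=Y_i\bigl((\tau\vec z)_i,(\tau\vec z)_{i+1}\bigr)\,\phi(\tau;\vec z).
\end{align}

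\begin{defn}
For $\vec\mu\in\{1,\ldots,r\}^k$ and integers $x_1\ge\cdots\ge x_k$, let
\begin{align*}
h^{\vec\mu}_{\vec z}(\vec x)=\Delta(\vec z)\sum_{\tau\in\mathfrak S_k}
\prod_{i=1}^k p(z_{\tau^{-1}(i)})^{x_i}\;\phi(\tau;\vec z)\,u_{\vec\mu}.
\end{align*}
\end{defn}

By \eqref{eq:R}, this vector is a combination of the $e_{\vec\nu}$ with $\vec\nu$ in the set $I(\vec\mu)$ of rearrangements of $\vec\mu$.

We recall its probabilistic meaning, which is needed only for Corollary \ref{cor:eigen}. In the multi-species $q$-Boson system, a site of $\mathbb Z$ holding $n_b$ particles of color $b$ $(1\le b\le r)$ sends a particle of color $a$ one step to the left at the rate $[n_a]\,t^{n_{a+1}+\cdots+n_r}$. Let $(\vec x,\vec\nu)$ denote the configuration with a particle of color $\nu_i$ at $x_i$ for each $i$. Then $(\vec x,\vec\nu)\mapsto e^*_{\vec\nu}\,h^{\vec\mu}_{\vec z}(\vec x)$ is an eigenfunction of the backward generator with eigenvalue $\sum_i z_i^{-1}$ \cite{T1}.

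\subsection{The symmetrizer}

By a \emph{form} we mean a rational function $F(\vec z)$ with values in the dual space of $U^{\otimes k}$. Its symmetrization is the form
\begin{align*}
(\Sym F)(\vec z)=\Delta(\vec z)\sum_{\tau\in\mathfrak S_k}F(\tau\vec z)\,\phi(\tau;\vec z),
\end{align*}
where the product is composition. The definition of $h$ then reads
\begin{align}\label{eq:h-Sym}
q^{\inv(\vec\mu)}\,e^*_{\vec\nu}\,h^{\vec\mu}_{\vec z}(\vec x)
=\Sym\Bigl(\prod_{i=1}^k p(z_i)^{x_i}\,e^*_{\vec\nu}\Bigr)\,e_{\vec\mu}.
\end{align}

\begin{lem}\label{lem:Sym}
Let $F$ be a form.
\begin{enumerate}
\item If $F(\sigma_i\vec z)\,Y_i(z_i,z_{i+1})=-F(\vec z)$ for some $i$, then $\Sym F=0$.
\item If $F(\sigma_i\vec z)\,Y_i(z_i,z_{i+1})=\dfrac{f(z_{i+1},z_i)}{f(z_i,z_{i+1})}\,F(\vec z)$ for all $i$, then $\Sym F=[k]!\,F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:phi}, the terms indexed by $\tau$ and $\sigma_i\tau$ cancel.

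(2) The ratio in the hypothesis is $\Delta(\sigma_i\vec z)/\Delta(\vec z)$. Hence \eqref{eq:phi} gives
\begin{align*}
\Delta(\vec z)\,F(\tau\vec z)\,\phi(\tau;\vec z)=\Delta(\tau\vec z)\,F(\vec z)
\end{align*}
by induction on the length of $\tau$. It remains to use the classical identity $\sum_\tau\Delta(\tau\vec z)=[k]!$ \cite[III, (1.4)]{M}, whose proof we recall. The sum times $\prod_{i<j}(z_i-z_j)$ is an antisymmetric polynomial of degree at most $\binom k2$, so the sum is constant. When all the ratios $z_{i+1}/z_i$ tend to $0$, it tends to $\sum_\tau t^{\inv(\tau)}=[k]!$.
\end{proof}

\section{The algebra of $q$-deformed bosons}\label{sec:boson}

\subsection{The $L$-operator}

The algebra $\mathcal B$ is generated by $\beta_a,\beta^*_a,q^{\pm N_a}$ $(1\le a\le r)$. Generators with different indices commute, and
\begin{gather*}
q^{N_a}\beta_a=q^{-1}\beta_aq^{N_a},\qquad q^{N_a}\beta^*_a=q\,\beta^*_aq^{N_a},\\
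\beta_a\beta^*_a=1-t\,q^{2N_a},\qquad \beta^*_a\beta_a=1-q^{2N_a}.
\end{gather*}
Its Fock representation and the dual one have vacuum vectors $|\mathbf 0\rangle$ and $\langle\mathbf 0|$. They are fixed by every $q^{N_a}$ and satisfy $\beta_a|\mathbf 0\rangle=0$, $\langle\mathbf 0|\beta^*_a=0$ and $\langle\mathbf 0|\mathbf 0\rangle=1$.

Put $K_b=q^{2(N_{b+1}+\cdots+N_r)}$ for $0\le b\le r$. The matrix $L(z)=(L_{ba}(z))_{b,a=0}^r$ has the following entries, where $1\le a,b\le r$:
\begin{gather*}
L_{00}(z)=1+zK_0,\qquad L_{0a}(z)=\beta^*_a,\qquad L_{b0}(z)=z\beta_bK_b,\\
L_{ba}(z)=
\begin{cases}
0 & (b<a),\\
zK_a & (b=a),\\
z\beta_b\beta^*_aK_b & (b>a).
\end{cases}
\end{gather*}
Let $v_0,\ldots,v_r$ be the standard basis of $\mathbb C^{r+1}$, let $E_{ab}$ be the matrix units, and put
\begin{align*}
\mathsf R=\sum_{a=0}^rE_{aa}\otimes E_{aa}
+\sum_{0\le a<b\le r}\bigl((1-t)E_{aa}\otimes E_{bb}+E_{ab}\otimes E_{ba}+t\,E_{ba}\otimes E_{ab}\bigr).
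\end{align*}
We write $L(z)\otimes L(w)$ for the matrix with the entry $L_{ac}(z)L_{bd}(w)$ in row $(a,b)$ and column $(c,d)$.

\begin{prop}[{\cite[Theorem 1]{GGW}}]\label{prop:YBE}
We have
\begin{align}\label{eq:YBE}
\bigl(\mathsf R+g(z,w)\bigr)\,[L(w)\otimes L(z)]=[L(z)\otimes L(w)]\,\bigl(\mathsf R+g(z,w)\bigr).
\end{align}
\end{prop}

To compare with \cite{GGW}, set the parameters $(t,u,v)$ of that paper equal to $(q^{-2},-1,0)$ and its generators $(\phi_a,\phi_a^\dagger,k_a)$ equal to $(\beta_a^*,\beta_a,q^{2N_a})$. Its matrix $\check R(w/z)$ is then a scalar multiple of $\mathsf R+g(z,w)$.

\subsection{The monodromy matrix}

Attach commuting copies of $\mathcal B$ to the sites $n\in\mathbb Z$, with creation operators $\beta^*_{a,n}$ and $L$-operators $L^{(n)}(z)$. For integers $M'\le M$, define
\begin{align*}
T(z)=L^{(M')}(z)L^{(M'+1)}(z)\cdots L^{(M)}(z),\qquad C_b(z)=T_{b0}(z)\quad(1\le b\le r).
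\end{align*}
We add the superscript $[M',M]$ when the interval has to be shown. Let $|\mathrm{vac}\rangle$ and $\langle\mathrm{vac}|$ be the tensor products of the vacuum vectors over this interval, and write $\langle X\rangle_{[M',M]}=\langle\mathrm{vac}|X|\mathrm{vac}\rangle$.

\begin{lem}\label{lem:local}
For $1\le a,b\le r$ and any vector $\xi$ in the Fock space of $[M',M]$,
\begin{align}
C_b(z)\,\beta^*_{a,M}&=t\,\beta^*_{a,M}\,C_b(z)+(1-t)\,T_{ba}(z),\label{eq:C-beta}\\
\langle\mathrm{vac}|\,T_{ba}(z)&=\delta_{ba}\,z^{M-M'+1}\langle\mathrm{vac}|,\label{eq:vac}\\
C_b^{[M',M+1]}(z)\bigl(\xi\otimes|\mathbf 0\rangle\bigr)
&=(1+z)\bigl(C_b^{[M',M]}(z)\,\xi\bigr)\otimes|\mathbf 0\rangle.\label{eq:stable}
\end{align}
\end{lem}

\begin{proof}
Let $0\le c\le r$. We have $K_c\beta^*_a=t\beta^*_aK_c$ for $c<a$, and $K_c\beta^*_a=\beta^*_aK_c$ for $c\ge a$. Also $\beta_a\beta^*_a-t\beta^*_a\beta_a=1-t$. Therefore
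\begin{align*}
\frac{L_{c0}(z)\beta^*_a-t\beta^*_aL_{c0}(z)}{1-t}=
\begin{cases}
\beta^*_a & (c=0),\\
0 & (0<c<a),\\
zK_a & (c=a),\\
z\beta_c\beta^*_aK_c & (c>a),
\end{cases}
\end{align*}
and the right side is $L_{ca}(z)$ in every case. This gives \eqref{eq:C-beta}, since $L^{(M)}(z)$ is the last factor of $T(z)$ and $\beta^*_{a,M}$ commutes with the entries of the other factors. The relations \eqref{eq:vac} and \eqref{eq:stable} follow respectively from
\begin{equation*}
\langle\mathbf 0|L_{ca}(z)=\delta_{ca}\,z\,\langle\mathbf 0|,\qquad
L_{c0}(z)|\mathbf 0\rangle=\delta_{c0}\,(1+z)\,|\mathbf 0\rangle.\qedhere
\end{equation*}
\end{proof}

Define operator-valued linear forms on $U^{\otimes2}$ by
\begin{align*}
W_0(z,w)\,e_{b,c}&=C_b(z)C_c(w),\\
W_a(z,w)\,e_{b,c}&=C_b(z)T_{ca}(w)-T_{ba}(z)C_c(w)\qquad(1\le a\le r).
\end{align*}
The values of $W_a$ are the quantum minors mentioned in the introduction.

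\begin{lem}\label{lem:exchange}
For $1\le a\le r$,
\begin{align*}
W_0(w,z)\,Y_1(z,w)&=\frac{f(w,z)}{f(z,w)}\,W_0(z,w),\\
W_a(w,z)\,Y_1(z,w)&=-W_a(z,w).
\end{align*}
\end{lem}

\begin{proof}
Entries of $L$-operators at different sites commute, so \eqref{eq:YBE} holds with $T$ in place of $L$. The vectors $\omega_0=v_0\otimes v_0$ and $\omega_a=v_0\otimes v_a-v_a\otimes v_0$ are eigenvectors of $\mathsf R$, with eigenvalues $\lambda_0=1$ and $\lambda_a=-t$. Hence, for $0\le s\le r$,
\begin{align*}
\bigl(\mathsf R+g(z,w)\bigr)[T(w)\otimes T(z)]\,\omega_s
=\bigl(\lambda_s+g(z,w)\bigr)[T(z)\otimes T(w)]\,\omega_s.
\end{align*}
For $b,c\ge1$, the $(b,c)$ component of $[T(z)\otimes T(w)]\,\omega_s$ is $W_s(z,w)\,e_{b,c}$. By \eqref{eq:R}, the row $(b,c)$ of $\mathsf R$ lists the coefficients of $R_1e_{b,c}$. Taking these components, we get
\begin{align*}
W_s(w,z)\bigl(R_1+g(z,w)\bigr)=\bigl(\lambda_s+g(z,w)\bigr)W_s(z,w).
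\end{align*}
Now divide by $f(z,w)$ and use \eqref{eq:fg}.
\end{proof}

\section{Main theorem and its proof}\label{sec:main}

\subsection{Main theorem}

\begin{defn}
For $\vec\mu\in\{1,\ldots,r\}^k$ and integers $M\ge x_1\ge\cdots\ge x_k\ge M'$, let
\begin{align*}
\psi^{\vec\mu}_{\vec z}(\vec x)
&=\prod_{i=1}^k\frac{z_i^{M'-1}}{(1-t)(1+z_i)^M}
\sum_{\vec\nu\in I(\vec\mu)}q^{\inv(\vec\nu)-\inv(\vec\mu)}\\
&\qquad\times
\Bigl\langle C_{\mu_1}(z_1)\cdots C_{\mu_k}(z_k)\prod_{i=1}^k\beta^*_{\nu_i,x_i}\Bigr\rangle_{[M',M]}\,u_{\vec\nu}.
\end{align*}
\end{defn}

\begin{thm}[Takeyama \cite{T2}]\label{thm:main}
For all such $\vec\mu$, $\vec x$, $M'$ and $M$, we have $h^{\vec\mu}_{\vec z}(\vec x)=\psi^{\vec\mu}_{\vec z}(\vec x)$.
\end{thm}

In particular, $\psi$ does not depend on $M'$ and $M$. Since $\psi$ is regular outside the hyperplanes $z_i=0$ and $z_i=-1$, all other singularities in the definition of $h$ are removable, and the equality holds at every $\vec z\in\mathbb C^k$ where this rational function is defined. Together with the result of \cite{T1} recalled in Section \ref{sec:eigen}, the theorem gives the following formula of \cite{T2}.

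\begin{cor}\label{cor:eigen}
The function which assigns to a configuration $(\vec x,\vec\nu)$ with $\vec\nu\in I(\vec\mu)$ the value
\begin{align*}
\lim_{\substack{M\to\infty\\ M'\to-\infty}}\prod_{i=1}^k\frac{z_i^{M'-1}}{(1+z_i)^M}
\Bigl\langle C_{\mu_1}(z_1)\cdots C_{\mu_k}(z_k)\prod_{i=1}^k\beta^*_{\nu_i,x_i}\Bigr\rangle_{[M',M]}
\end{align*}
is an eigenfunction of the backward generator with eigenvalue $\sum_iz_i^{-1}$.
\end{cor}

\begin{proof}
By the theorem, this value is $(1-t)^kq^{\inv(\vec\mu)}\,e^*_{\vec\nu}\,h^{\vec\mu}_{\vec z}(\vec x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\vec x$, $M'\le x_k$ and $\vec\nu\in\{1,\ldots,r\}^k$. For $1\le j\le k$, define a form $F_j$ by its values on all the basis vectors $e_{\vec\mu}$:
\begin{align*}
F_j(\vec z)\,e_{\vec\mu}
&=\prod_{i<j}\delta_{\mu_i\nu_i}\,p(z_i)^{x_i}\;
\prod_{i\ge j}\frac{z_i^{M'-1}}{(1-t)(1+z_i)^M}\\
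&\qquad\times
\Bigl\langle C_{\mu_j}(z_j)\cdots C_{\mu_k}(z_k)\prod_{i\ge j}\beta^*_{\nu_i,x_i}\Bigr\rangle_{[M',M]}.
\end{align*}
Here $M$ is any integer with $M\ge x_j$; by \eqref{eq:stable} the choice does not matter. For $j=k+1$ the same formula gives the plane wave $F_{k+1}=\prod_ip(z_i)^{x_i}\,e^*_{\vec\nu}$.

For $\vec\nu\in I(\vec\mu)$ we have $F_1(\vec z)\,e_{\vec\mu}=q^{\inv(\vec\mu)}\,e^*_{\vec\nu}\,\psi^{\vec\mu}_{\vec z}(\vec x)$. In view of \eqref{eq:h-Sym}, it suffices to prove that $F_1=\Sym F_{k+1}$.

By \eqref{eq:R}, $Y_i$ acts on the letters $\mu_i,\mu_{i+1}$ as $Y_1$ acts on $U^{\otimes2}$. So Lemma \ref{lem:exchange} can be applied at the places $i,i+1$ of a product whose other factors are symmetric in $z_i,z_{i+1}$ and independent of $\mu_i,\mu_{i+1}$. Its first relation shows that $F_1$ satisfies the hypothesis of Lemma \ref{lem:Sym}\,(2). Thus
\begin{align}\label{eq:first}
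\Sym F_1=[k]!\,F_1.
\end{align}

Next we show that
\begin{align}\label{eq:step}
\Sym F_j=[k-j+1]\,\Sym F_{j+1}\qquad(1\le j\le k).
\end{align}
Take $M=x_j$ and put $a=\nu_j$. For $j\le\ell\le k$, let $G_\ell$ be the form obtained from the formula for $F_j$ by deleting the factor $\beta^*_{\nu_j,x_j}=\beta^*_{a,M}$ and replacing $C_{\mu_\ell}(z_\ell)$ with $(1-t)\,T_{\mu_\ell a}(z_\ell)$. Move $\beta^*_{a,M}$ to the left in $F_j$ by \eqref{eq:C-beta}. Since $\langle\mathrm{vac}|\beta^*_{a,M}=0$, we obtain
\begin{align}\label{eq:expand}
F_j=\sum_{\ell=j}^kt^{k-\ell}\,G_\ell.
\end{align}

In $G_j$ the operator $T_{\mu_ja}(z_j)$ stands next to $\langle\mathrm{vac}|$. By \eqref{eq:vac}, the factors which involve $z_j$ combine to
\begin{align*}
\frac{z_j^{M'-1}}{(1-t)(1+z_j)^M}\cdot(1-t)\,\delta_{\mu_ja}\,z_j^{M-M'+1}
=\delta_{\mu_j\nu_j}\,p(z_j)^{x_j}.
\end{align*}
The remaining factors are those of $F_{j+1}$, for which $M=x_j$ is an allowed choice. Hence $G_j=F_{j+1}$.

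For $j\le\ell<k$, the formula for $(G_{\ell+1}-G_\ell)\,e_{\vec\mu}$ contains the minor $W_a(z_\ell,z_{\ell+1})\,e_{\mu_\ell,\mu_{\ell+1}}$ at the places $\ell,\ell+1$. Its other factors are symmetric in $z_\ell,z_{\ell+1}$ and independent of $\mu_\ell,\mu_{\ell+1}$. The second relation of Lemma \ref{lem:exchange} and Lemma \ref{lem:Sym}\,(1) give $\Sym(G_{\ell+1}-G_\ell)=0$. Therefore $\Sym G_\ell=\Sym F_{j+1}$ for every $\ell$, and \eqref{eq:step} follows from \eqref{eq:expand}.

Finally, \eqref{eq:first} and \eqref{eq:step} give
\begin{align*}
[k]!\,F_1=\Sym F_1=[k][k-1]\cdots[1]\,\Sym F_{k+1}.
\end{align*}
Since $[k]!\ne0$, we conclude that $F_1=\Sym F_{k+1}$. \qed

\begin{thebibliography}{99}

\bibitem{Bor}
A.~Borodin,
On a family of symmetric rational functions,
\textit{Adv. Math.} \textbf{306} (2017), 973--1018.

\bibitem{BP}
A.~Borodin and L.~Petrov,
Higher spin six vertex model and symmetric rational functions,
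arXiv:1601.05770.

\bibitem{BW1}
A.~Borodin and M.~Wheeler,
Coloured stochastic vertex models and their spectral theory,
arXiv:1808.01866.

\bibitem{BW2}
A.~Borodin and M.~Wheeler,
Observables of coloured stochastic vertex models and their polymer limits,
arXiv:2001.04913.

\bibitem{BN}
D.~Bump and S.~Naprienko,
Colored bosonic models and matrix coefficients,
arXiv:2211.15850.

\bibitem{GGW}
A.~Garbali, J.~de~Gier and M.~Wheeler,
A new generalisation of Macdonald polynomials,
\textit{Comm. Math. Phys.} \textbf{352} (2017), 773--804; arXiv:1605.07200.

\bibitem{M}
I.~G.~Macdonald,
\textit{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{N}
A.~Negu\c{t},
A tale of two shuffle algebras,
arXiv:1908.08395.

\bibitem{SW}
T.~Sasamoto and M.~Wadati,
Exact results for one-dimensional totally asymmetric diffusion models,
\textit{J. Phys. A} \textbf{31} (1998), 6057--6071.

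\bibitem{T1}
Y.~Takeyama,
Algebraic construction of multi-species $q$-Boson system,
arXiv:1507.02033.

\bibitem{T2}
Y.~Takeyama,
On the eigenfunctions for the multi-species $q$-Boson system,
\textit{Funkcial. Ekvac.} \textbf{61} (2018), 349--376; arXiv:1606.00578.

\bibitem{TV}
V.~Tarasov and A.~Varchenko,
Combinatorial formulae for nested Bethe vectors,
\textit{SIGMA} \textbf{9} (2013), 048.

\bibitem{WZ}
M.~Wheeler and P.~Zinn-Justin,
Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons,
arXiv:1508.02236.

\end{thebibliography}

\end{document}
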